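\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}[section]
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eu}{\mathrm{e}}
\newenvironment{pf}{\par\noindent\emph{Proof:} }{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{Translation Orbits and the Stopping Distance\\ of Non-Redundant Parity-Check Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how large the stopping distance of a binary code of positive rate can be when its parity-check matrix has no redundant rows. Linial and Orzech conjectured that the relative stopping distance of such matrices is bounded away from $1/2$. We disprove this conjecture. For every $\eps>0$ we obtain sparse matrices of full row-rank with relative stopping distance at least $1/2-\eps$ and rate $\eps^2/(\log(1/\eps))^{2+o(1)}$. Up to a polylogarithmic factor in $1/\eps$, no binary code of this minimum distance has a larger rate. The construction joins dispersers with blocks of checks that form orbits under a chain of translation groups. We also give a deterministic polynomial-time version of rate $\eps^3/(\log(1/\eps))^{O(1)}$, and show that in both versions the stopping distance can be made equal to the minimum distance.
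\end{abstract}

\section{Introduction}\label{sec:intro}

The erasure-correcting power of a linear code under maximum likelihood decoding is a property of the code alone. Under iterative decoding it also depends on the parity-check matrix. The edge removal decoder repeatedly finds a check that involves exactly one erased symbol and solves for that symbol. It fails precisely when the erased positions contain a \emph{stopping set}, a non-empty set of columns on which no row has weight one~\cite{di}. The size of the smallest stopping set is the \emph{stopping distance} of the matrix, and it never exceeds the minimum distance of the code.

The gap between the two distances can always be closed by appending redundant rows. Schwartz and Vardy~\cite{sv} called the least number of rows that suffices the \emph{stopping redundancy}. Hehn, Milenkovic, Laendner, and Huber~\cite{hmlh} refined it to a \emph{hierarchy}, which records the number of rows needed for each intermediate stopping distance; see also~\cite{ysbk}. For codes of linear minimum distance the general upper bounds on these quantities are exponential in the length~\cite{sv,hs,hmlh}, and for some codes exponentially many rows are necessary~\cite{sv}. Limits on what redundant checks of restricted weight achieve for random regular low-density parity-check (LDPC) codes were recently studied in~\cite{zhu}.

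Linial and Orzech~\cite{lo} asked what remains possible when the code may be chosen freely but no redundant row is allowed. Let $R_U(\delta)$ be the largest asymptotic rate of matrices of full row-rank and relative stopping distance $\delta$, and let $R_L(\delta)$ be the corresponding rate for minimum distance. The function $R_L$ is positive exactly for $\delta<1/2$. Linial and Orzech conjectured that $R_U$ vanishes at some point strictly below $1/2$, and proved several results in support of this.

The constructions known to us are consistent with the conjecture. Random LDPC ensembles~\cite{ovz} and unique-neighbor or lossless expanders~\cite{ac,crvw} have positive rate and linear stopping distance, but the fractions guaranteed for them are far from $1/2$. Etzion~\cite{etzion} showed that simplex codes have non-redundant matrices of stopping distance $(n+1)/2$, but their dimension is only $\log_2(n+1)$.

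We show that the conjecture is false. Our construction resembles that of~\cite{hmlh}, in which the rows of a matrix are images of a few low-weight checks under automorphisms of the code. There, fifteen cyclic shifts of a single check give the $[31,16,7]$ BCH code stopping distance five without any redundant row. We use translations in place of cyclic shifts, and we apply them inside many short blocks. Within a block, the $j$-th check is moved by a group of $2^{j-1}$ translations. Every image introduces one new column, so the rows remain independent. At the same time, the images pair off the columns, and this forces a stopping set that reaches the block to fill half of it.

The paper makes three contributions. The first is the disproof, in the quantitative form
\[
R_U(1/2-\eps)\ \ge\ \frac{\eps^2}{(\log(1/\eps))^{2+o(1)}}\qquad(\eps\to0),
\]
which determines the exponent of $\eps$. The matrices have bounded row and column weights, and their Tanner graphs are unique-neighbor expanders for all sets of up to $(1/2-\eps)n$ columns. The second contribution is a deterministic construction with exponent three. The third is a family of codes with the same asymptotic parameters whose entire stopping redundancy hierarchy equals $n-k$.

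Several ingredients come from earlier work. The analysis of a single block is a form of Etzion's result on simplex codes, and the same pairing argument underlies the random subproducts of Babai \emph{et al.}~\cite{bcfls}. Spreading the symbols of a code over blocks by means of a graph is the distance amplification method of Alon \emph{et al.}~\cite{abnnr}, and the use of dispersers~\cite{sipser} and extractors to improve its rate is discussed by Guruswami~\cite{gur}. What we add is that this amplification can be carried out for stopping distance at no cost in redundant rows, and that it can be iterated to reach the optimal exponent.

Section~\ref{sec:def} fixes the terminology, and Section~\ref{sec:bounds} states the bounds on $R_U$. Section~\ref{sec:trans} develops matrices of translation form and proves the main theorem. The deterministic construction is the subject of Section~\ref{sec:explicit}, and Section~\ref{sec:hier} treats the stopping redundancy hierarchy. Section~\ref{sec:concl} concludes. The proofs of three auxiliary lemmas are in the appendices.

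\section{Definitions and Terminology}\label{sec:def}

All matrices and codes are binary. We write $[M]=\{1,\dots,M\}$, use $\log$ for the logarithm to base two, and let $h$ denote the binary entropy function. For $0<\eps<1/2$ we put
\[
L=L(\eps)=6+\log(1/\eps).
\]

\begin{definition}
Let $H$ be an $m\times n$ matrix and $S$ a set of its columns. A row \emph{resolves} $S$ if it has exactly one non-zero entry in $S$. The number of rows that resolve $S$ is denoted by $U_H(S)$. A non-empty set with $U_H(S)=0$ is a \emph{stopping set}. The \emph{stopping distance} $s(H)$ is the least size of a stopping set, or $\infty$ if there is none.
\end{definition}

The support of a non-zero codeword meets every row in an even number of positions. It is therefore a stopping set, and $s(H)$ is at most the minimum distance of the code defined by $H$.

\begin{definition}
An $m\times n$ matrix is \emph{non-redundant} if its rank over $\F_2$ is $m$. Its \emph{length} is $n$, its \emph{dimension} is $n-m$, and its \emph{rate} is $1-m/n$.
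\end{definition}

We work with a robust version of the stopping distance.

\begin{definition}
Let $\delta,\gamma>0$. A matrix $H$ with $n$ columns is \emph{$(\delta,\gamma)$-expanding} if $U_H(S)\ge\gamma|S|$ for every set $S$ of at most $\delta n$ columns.
\end{definition}

Such a matrix has $s(H)>\delta n$. In graph-theoretic language, its Tanner graph is a unique-neighbor expander.

\begin{definition}[\cite{lo}]
Let $R_U(\delta)$ be the limit superior, as $n\to\infty$, of the largest rate of a non-redundant matrix of length $n$ with $s(H)\ge\delta n$. Define $R_L(\delta)$ in the same way, with the minimum distance in place of $s(H)$. Put $\delta_U=\sup\{\delta:R_U(\delta)>0\}$.
\end{definition}

\begin{conjecture}[Linial and Orzech~\cite{lo}]\label{conj}
$\delta_U<1/2$.
\end{conjecture}

\begin{definition}[\cite{hmlh}]
Let $\mathcal C$ be an $[n,k,d]$ code and $\ell\le d$. The number $\rho_\ell(\mathcal C)$ is the least number of rows in a matrix that has row space $\mathcal C^\perp$ and stopping distance at least $\ell$. The list $(\rho_1(\mathcal C),\dots,\rho_d(\mathcal C))$ is the \emph{stopping redundancy hierarchy} of $\mathcal C$.
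\end{definition}

Every entry of the list is at least $n-k$. We call the hierarchy \emph{flat} if every entry equals $n-k$. This happens exactly when $\mathcal C$ has a non-redundant parity-check matrix with $s(H)=d$.

\section{Bounds on the Rate of Non-Redundant Matrices}\label{sec:bounds}

\subsection{Upper Bounds on the Rate}

Since $R_U\le R_L$, the classical upper bounds for binary codes apply. We recall them together with the Gilbert--Varshamov bound, which serves as our benchmark.

\begin{theorem}[\cite{mrrw}, {\cite[Ch.~17]{ms}}]\label{thm:classical}
For $\delta\ge1/2$ one has $R_L(\delta)=0$. For $0<\delta<1/2$,
\[
1-h(\delta)\ \le\ R_L(\delta)\ \le\ \min\Big\{1-2\delta,\ h\big(\tfrac12-\sqrt{\delta(1-\delta)}\big)\Big\}.
\]
\end{theorem}

At $\delta=1/2-\eps$ the lower bound is of order $\eps^2$. Since $\frac12-\sqrt{\frac14-\eps^2}\le2\eps^2$, the upper bound gives
\begin{equation}\label{eq:upper}
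R_U(1/2-\eps)\le h(2\eps^2)=O(\eps^2L).
\end{equation}

\subsection{Lower Bounds on the Rate}

Our main result holds for all $\eps$ and $k$, with no asymptotic assumption.

\begin{theorem}\label{thm:main}
There are absolute constants $C$ and $w$ with the following property. For every $0<\eps<1/2$ and every integer $k\ge1$ there is a non-redundant $(1/2-\eps,\gamma)$-expanding matrix of dimension at least $k$ whose length satisfies
\begin{equation}\label{eq:main}
\frac1\eps\ \le\ n\ \le\ \frac{k}{\eps^{2}}\,L^2(\log L)^C .
\end{equation}
Its rows have weight at most $w$ and its columns have weight at most $c$. The numbers $\gamma>0$ and $c$ depend only on $\eps$.
\end{theorem}

The proof is given in Section~\ref{sec:trans}. We first record its consequences.

\begin{corollary}\label{cor:main}
For every $0<\eps<1/2$,
\[
\frac{\eps^2}{L^2(\log L)^C}\ \le\ R_U(1/2-\eps)\ \le\ h(2\eps^2).
\]
In particular $\delta_U=1/2$, and Conjecture~\ref{conj} is false.
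\end{corollary}
\begin{pf}
Let $k\to\infty$ in Theorem~\ref{thm:main} with $\eps$ fixed. The lengths tend to infinity, the stopping distances exceed $(1/2-\eps)n$, and~\eqref{eq:main} bounds the rates from below. The upper bound is~\eqref{eq:upper}, and $\delta_U\le1/2$ by Theorem~\ref{thm:classical}.
\end{pf}

\begin{corollary}
For fixed $\eps$, edge removal decoding on the matrices of Theorem~\ref{thm:main} corrects every pattern of at most $(1/2-\eps)n$ erasures in $O(\log n)$ parallel rounds, with $O(n)$ operations in total.
\end{corollary}
\begin{pf}
If $S$ is the current set of erasures, at least $\gamma|S|$ rows resolve it. Each column lies in at most $c$ rows, so one round recovers at least $\gamma|S|/c$ symbols. For each row, the decoder stores the number of its erased symbols and the sum of its known symbols. It then handles each of the at most $cn$ non-zero entries a bounded number of times.
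\end{pf}

\begin{example}
Consider bipartite graphs with $n$ left vertices and at most $(1-a)n$ right vertices, where $a>0$ is fixed. Such a graph defines a code of rate at least $a$. By Theorem~\ref{thm:classical}, some non-empty left set of size at most $(1/2-a/2+o(1))n$ has no unique neighbor. Theorem~\ref{thm:main} shows that any fraction below $1/2$ is attainable with a suitable $a>0$ and bounded degrees. Hence $1/2$ is the exact limit on the relative size of the sets for which an unbalanced graph can be a unique-neighbor expander.
\end{example}

\begin{example}
The parameter $\eps$ may also tend to zero with the length. Rearranging~\eqref{eq:main} and using $L\le6+\log n$ gives
\[
s(H)\ \ge\ \frac n2-\sqrt{nk}\,(\log n)^{1+o(1)}.
\]
A random linear code of dimension $k=o(n)$ has minimum distance $n/2-\Theta(\sqrt{nk})$.
\end{example}

\section{Parity-Check Matrices of Translation Form}\label{sec:trans}

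We describe an operation that appends equally many rows and columns to a non-redundant matrix and raises its relative stopping distance to nearly $1/2$. We first analyze one block of new rows, and then specify how the blocks are attached.

\subsection{Stopping Sets in a Single Block}

Let $e_1,\dots,e_t$ be the standard basis of $\F_2^t$. Let $V_j$ be the span of $e_1,\dots,e_j$, with $V_0=\{0\}$.

\begin{definition}\label{def:block}
Let $x_1,\dots,x_M$ be given columns, and let $(a_1,\dots,a_t)\in[M]^t$, with repetitions allowed. The \emph{block} attached to this tuple has a new column $y_v$ for every non-zero $v\in\F_2^t$. Its rows are the checks
\begin{equation}\label{eq:block}
y_{u+e_j}+y_u+x_{a_j}=0,\qquad j\in[t],\quad u\in V_{j-1},
\end{equation}
where the term $y_0$ is omitted.
\end{definition}

The checks force $y_v=\sum_jv_jx_{a_j}$, so a block carries a word of the simplex code. Translations of the index $v$ are automorphisms of the first-order Reed--Muller code, whose shortening at $v=0$ is the simplex code. For fixed $j$, the rows~\eqref{eq:block} are the orbit of the check $y_{e_j}+y_0+x_{a_j}$ under translation by $V_{j-1}$.

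Every non-zero $v$ can be written in exactly one way as $u+e_j$ with $u\in V_{j-1}$. A block therefore has $2^t-1$ rows and $2^t-1$ new columns. If the new columns are ordered by the integers $\sum_jv_j2^{j-1}$, they form a triangular matrix with ones on the diagonal.

\begin{lemma}\label{lem:block}
Let $S$ be a set of columns that is resolved by no row of the block.
\begin{enumerate}
\item If none of $x_{a_1},\dots,x_{a_t}$ belongs to $S$, then none of the columns $y_v$ belongs to $S$.
\item If at least one of $x_{a_1},\dots,x_{a_t}$ belongs to $S$, then at least $2^{t-1}$ of the columns $y_v$ belong to $S$.
\end{enumerate}
\end{lemma}
\begin{pf}
Regard $y_0$ as lying outside $S$, and let $N_j$ be the number of $v\in V_j$ with $y_v\in S$. Thus $N_0=0$. The pairs $\{u,u+e_j\}$ with $u\in V_{j-1}$ partition $V_j$.

Suppose that $x_{a_j}\notin S$. Since no row~\eqref{eq:block} resolves $S$, each pair has both or neither of its columns in $S$. Hence $N_j=2N_{j-1}$. Suppose instead that $x_{a_j}\in S$. Then each pair has at least one of its columns in $S$, and $N_j\ge2^{j-1}$.

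Under the first hypothesis, $N_t=2^tN_0=0$. Under the second, let $j$ be the largest index with $x_{a_j}\in S$. Then $N_t=2^{t-j}N_j\ge2^{t-1}$.
\end{pf}

\begin{example}
For $t=2$ and $a_1\ne a_2$, with columns in the order $x_{a_1},x_{a_2},y_{e_1},y_{e_2},y_{e_1+e_2}$, the block is
\[
\left(\begin{array}{cc|ccc}
1&0&1&0&0\\
0&1&0&1&0\\
0&1&1&0&1
\end{array}\right).
\]
If a stopping set contains both old columns, it contains $y_{e_1}$ and $y_{e_2}$, and it may or may not contain $y_{e_1+e_2}$. So a stopping set need not be the support of a codeword, but it still contains at least two of the new columns.

The choice of rows is essential for larger $t$. The systematic checks $y_v+\sum_jv_jx_{a_j}=0$ define the same code with the same number of rows. Yet for distinct $a_1,\dots,a_t$, none of them resolves the set consisting of the $t$ old columns and $y_{e_1},\dots,y_{e_t}$, which contains only $t$ new columns.
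\end{example}

\subsection{Extension of a Matrix by a Hitting Array}

By Lemma~\ref{lem:block}, it suffices to choose the tuples so that almost all of them meet any given large set of old columns. This is the defining property of a disperser, which we use in the following form.

\begin{definition}
An \emph{array} over $[M]$ of \emph{width} $t$ and \emph{degree} $b\ge1$ is a list of $B=bM$ tuples from $[M]^t$, in which each element of $[M]$ occurs exactly $b$ times in each of the $t$ positions. The array is \emph{$(\beta,\eps)$-hitting} if, for every $Z\subseteq[M]$ with $|Z|\le\beta M$, at most $\eps B$ of the tuples have all their entries in $Z$.
\end{definition}

\begin{lemma}\label{lem:array}
Let $0<\beta,\eps<1$, and let $t$ be a positive integer with $\eu\beta^t\le\eps/4$. For every $M\ge1$ there is a $(\beta,\eps)$-hitting array over $[M]$ of width $t$ and degree $\lceil1/\eps\rceil$.
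\end{lemma}

This is a standard first-moment estimate, proved in Appendix~\ref{app:array}.

\begin{definition}
Let $H$ have columns $x_1,\dots,x_M$, and let $A$ be an array over $[M]$. The \emph{extension} $H\star A$ is obtained by attaching to $H$ one block for each tuple of $A$. Different blocks have disjoint sets of new columns, and the rows of $H$ are zero on all new columns.
\end{definition}

\begin{theorem}\label{thm:ext}
Let $0<\beta<1$ and $0<\eps<1/2$. Let $H$ be a non-redundant $(1-\beta,\gamma)$-expanding matrix of length $M$. Let $A$ be a $(\beta,\eps)$-hitting array over $[M]$ of width $t$ and degree $b$. Then $H\star A$ has the following properties.
\begin{enumerate}
\item It is non-redundant, it has the same dimension as $H$, and its length satisfies $bM\le n\le b2^tM$.
\item The new rows have weight at most three, and the new columns have weight at most $t$. The weight of each old column increases by $b(2^t-1)$.
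\item It is $(1/2-\eps,\gamma')$-expanding, where
\[
\gamma'=\min\Big\{\frac{\eps}{2^t},\ \frac{\gamma}{1+2^t(\gamma+bt)}\Big\}.
\]
\end{enumerate}
\end{theorem}
\begin{pf}
The extension has the form $\left(\begin{smallmatrix}H&0\\ *&T\end{smallmatrix}\right)$, where $T$ is square and triangular with ones on the diagonal. This gives the rank and the dimension. With $B=bM\ge M$, the length is $n=M+B(2^t-1)$, which lies between $B$ and $2^tB$.

A column $y_v$ occurs in at most one row of its block for each $j$. An occurrence of an old column in position $j$ of a tuple contributes $2^{j-1}$ to its weight. This proves the second claim.

For the third claim, let $S$ be a set of columns with
\begin{equation}\label{eq:size}
|S|\le(1/2-\eps)n\le(1-2\eps)\,2^{t-1}B.
\end{equation}
Let $S_0\subseteq[M]$ index the old columns in $S$, and write $U=U_{H\star A}(S)$.

Suppose first that $|S_0|>(1-\beta)M$. The hitting property, applied to $Z=[M]\setminus S_0$, shows that at least $(1-\eps)B$ tuples meet $S_0$. By~\eqref{eq:size}, at most $(1-2\eps)B$ blocks have $2^{t-1}$ or more of their new columns in $S$. Hence at least $\eps B$ blocks have a tuple that meets $S_0$ and fewer than $2^{t-1}$ new columns in $S$. By the second part of Lemma~\ref{lem:block}, each of these blocks contains a row that resolves $S$. Therefore
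\[
U\ge\eps B\ge\eps2^{-t}n\ge\eps2^{-t}|S|.
\]

Suppose next that $|S_0|\le(1-\beta)M$. The rows of $H$ alone give $U\ge\gamma|S_0|$. Consider a block that has a new column in $S$. By the first part of Lemma~\ref{lem:block}, either one of its rows resolves $S$, or its tuple meets $S_0$. There are at most $U$ blocks of the first kind and at most $bt|S_0|$ of the second. Consequently,
\[
|S|\le|S_0|+2^t\big(U+bt|S_0|\big)\le\frac{1+2^t(\gamma+bt)}{\gamma}\,U .
\]
In both cases $U\ge\gamma'|S|$.
\end{pf}

\subsection{Iterated Extensions and the Proof of Theorem~\ref{thm:main}}

We need a non-redundant matrix to start from. Its relative stopping distance may be any positive constant.

\begin{lemma}\label{lem:seed}
There are absolute constants $0<\alpha<1/2$, $w\ge3$, and $M_0$ with the following property. For every $M\ge M_0$ one can construct, in time polynomial in $M$, a non-redundant $(\alpha,1)$-expanding matrix of length $M$ and dimension at least $M/2$, all of whose row and column weights are at most $w$.
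\end{lemma}

Appendix~\ref{app:seed} derives the lemma from known lossless expanders.

A single extension of this matrix already disproves Conjecture~\ref{conj}. It needs width $t=O(\alpha^{-1}\log(1/\eps))$, however, and so the rate is only a large power of $\eps$. The width drops to $\log(1/\eps)+O(1)$ when the matrix being extended has relative stopping distance within $1/(2t)$ of $1/2$. This is a much weaker requirement than the final one, and it is cheap to meet by earlier extensions.

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:main}:}
For $0<\theta<1/2$ define
\[
\tau(\theta)=\lceil\log(4\eu^2/\theta)\rceil,\qquad \phi(\theta)=\frac1{2\tau(\theta)} .
\]
Then $6\le\tau(\theta)\le6+\log(1/\theta)$ and $2^{\tau(\theta)}\le60/\theta$. We use two kinds of extension.

\emph{Coarse step.} Let $H$ be $(\alpha,1)$-expanding. Put $\beta=1-\alpha$ and $t=\lceil\alpha^{-1}\ln(4\eu/\theta)\rceil$. Then $\eu\beta^t\le\eu^{1-\alpha t}\le\theta/4$. Lemma~\ref{lem:array} and Theorem~\ref{thm:ext} give an extension that is $(1/2-\theta,\gamma')$-expanding. The length grows by a factor of at most $\lceil1/\theta\rceil2^t\le\theta^{-C_1}$, where $C_1$ is an absolute constant.

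\emph{Fine step.} Let $H$ be $(1/2-\phi(\theta),\gamma)$-expanding. Put $t=\tau(\theta)$ and $\beta=1/2+\phi(\theta)$. Then
\[
\eu\beta^t=\eu\,2^{-t}(1+1/t)^t\le\eu^22^{-t}\le\theta/4 .
\]
The same two results give an extension that is $(1/2-\theta,\gamma')$-expanding. The length grows by a factor of at most $\lceil1/\theta\rceil2^t\le120/\theta^2$.

Now set $\eps_2=\phi(\eps)$ and $\eps_1=\phi(\eps_2)$. Both numbers lie in $(0,1/12]$, and
\[
1/\eps_2\le2L,\qquad 1/\eps_1\le2\big(6+\log(2L)\big).
\]
Take the matrix of Lemma~\ref{lem:seed} with $M=\max\{2k,M_0\}$. Apply a coarse step with $\theta=\eps_1$, a fine step with $\theta=\eps_2$, and a fine step with $\theta=\eps$. The result is non-redundant, has dimension at least $k$, and is $(1/2-\eps,\gamma)$-expanding for some $\gamma>0$. Its length satisfies
\[
n\ \le\ M\cdot\eps_1^{-C_1}\cdot\frac{120}{\eps_2^2}\cdot\frac{120}{\eps^2}\ \le\ \frac k{\eps^2}\,L^2(\log L)^C
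\]
for an absolute constant $C$. Here we used $\log L>2$ to absorb the constant factors. The last array has degree $\lceil1/\eps\rceil$, so $n\ge1/\eps$.

The widths and degrees of the three arrays depend only on $\eps$. By Theorem~\ref{thm:ext}, the same is true of $\gamma$ and of the bound on the column weights. All appended rows have weight at most three.\hfill$\blacksquare$

\section{Case Study: A Deterministic Construction}\label{sec:explicit}

The only non-constructive ingredient above is Lemma~\ref{lem:array}. Following a common device in the construction of samplers, we apply that lemma to a set of constant size, where exhaustive search is affordable. We then copy the resulting array onto the neighborhoods of a Ramanujan graph.

\begin{lemma}\label{lem:explicit}
Fix $0<\beta<\beta'<1$, $0<\eps<1/2$, and a positive integer $t$ with $\eu(\beta')^t\le\eps/8$. Put
\[
\Delta=\Big\lceil\frac{2}{\eps(\beta'-\beta)^2}\Big\rceil .
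\]
For every $M\ge2$, a $(\beta,\eps)$-hitting array over $[M]$ of width $t$ and degree $\lceil2/\eps\rceil\Delta$ can be constructed deterministically in time polynomial in $M$.
\end{lemma}

The proof is in Appendix~\ref{app:explicit}.

\begin{theorem}\label{thm:explicit}
There is an absolute constant $C'$ with the following property. For each fixed $0<\eps<1/2$, a deterministic algorithm takes $k$ as input and, in time polynomial in $k$, outputs a matrix with the properties listed in Theorem~\ref{thm:main}, except that~\eqref{eq:main} is replaced by
\[
1/\eps\le n\le k\,\eps^{-3}L^{C'} .
\]
\end{theorem}
\begin{pf}
Put $t=\lceil\log(8\eu^2/\eps)\rceil\le L+1$ and $\eta=1/(4t)$. Start from the matrix of Lemma~\ref{lem:seed} with $M=\max\{2k,M_0\}$.

For the first extension, apply Lemma~\ref{lem:explicit} with $\beta=1-\alpha$, $\beta'=1-\alpha/2$, the value $\eta$ in place of $\eps$, and width $\lceil(2/\alpha)\ln(8\eu/\eta)\rceil$. By Theorem~\ref{thm:ext}, the resulting matrix is $(1/2-\eta,\gamma_1)$-expanding for some $\gamma_1>0$ depending only on $\eps$. Its length is $M\eta^{-O(1)}=ML^{O(1)}$.

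For the second extension, take $\beta=1/2+\eta$, $\beta'=1/2+2\eta$, and width $t$. The hypothesis of Lemma~\ref{lem:explicit} holds because
\[
\eu(\beta')^t=\eu\,2^{-t}(1+1/t)^t\le\eu^22^{-t}\le\eps/8 .
\]
Here $\Delta=\lceil32t^2/\eps\rceil$, so the length grows by a factor of at most $\lceil2/\eps\rceil\Delta2^t=O(L^2/\eps^3)$. The remaining properties follow from Theorem~\ref{thm:ext}, as in the proof of Theorem~\ref{thm:main}.
\end{pf}

Table~\ref{tab} collects the bounds.

\begin{table}[h!]
\caption{Rates at relative distance $1/2-\eps$ as $\eps\to0$, with $L=6+\log(1/\eps)$.}\label{tab}
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Statement & Distance measure & Rate\\ \hline
Upper bound, Eq.~\eqref{eq:upper} & minimum or stopping & $O(\eps^2L)$\\
Gilbert--Varshamov bound & minimum & $\Omega(\eps^2)$\\
Conjecture~\ref{conj} & stopping, no redundant rows & $0$\\ \hline
Theorem~\ref{thm:main} & stopping, no redundant rows & $\eps^2/L^{2+o(1)}$\\
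Theorem~\ref{thm:explicit} (deterministic) & stopping, no redundant rows & $\eps^3/L^{O(1)}$\\ \hline
\end{tabular}
\end{center}
\end{table}

\section{Codes with a Flat Stopping Redundancy Hierarchy}\label{sec:hier}

The minimum distance of the codes constructed so far may be slightly larger than the stopping distance of their matrices. One more pairing of columns removes this difference.

\begin{lemma}\label{lem:flat}
Let $H$ be a non-redundant matrix of length $n$ and dimension $k$, and let $d$ be an integer with $1\le d\le\min\{2s(H),n\}$. Then there is a $[2n+1,k+1,d]$ code with a flat stopping redundancy hierarchy.
\end{lemma}
\begin{pf}
Let $x_1,\dots,x_n$ be the columns of $H$. Add columns $y_1,\dots,y_n,z$, and add the $n$ rows
\[
x_i+y_i+z=0\quad(1\le i<d),\qquad x_i+y_i=0\quad(d\le i\le n).
\]
Each $y_i$ occurs in exactly one row. The new matrix is therefore non-redundant, and its dimension is $k+1$.

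Let $S$ be a stopping set of the new matrix. If $z\in S$, then $S$ contains $x_i$ or $y_i$ for every $i<d$, so $|S|\ge d$. If $z\notin S$, then $x_i\in S$ if and only if $y_i\in S$. In that case the columns $x_i$ in $S$ form a stopping set of $H$, and $|S|\ge2s(H)\ge d$.

Finally, $\{z,y_1,\dots,y_{d-1}\}$ is the support of a codeword of weight $d$. The stopping distance and the minimum distance thus both equal $d$.
\end{pf}

\begin{theorem}\label{thm:flat}
There is an absolute constant $C''$ such that, for every $0<\eps<1/2$ and $k\ge1$, there is an $[N,K,d]$ code $\mathcal C$ with
\[
K\ge k,\qquad d\ge(1/2-\eps)N,\qquad N\le k\,\eps^{-2}L^2(\log L)^{C''},
\]
and
\[
\rho_1(\mathcal C)=\rho_2(\mathcal C)=\dots=\rho_d(\mathcal C)=N-K .
\]
For fixed $\eps$, such codes with $N\le k\,\eps^{-3}L^{C''}$ can be constructed deterministically in time polynomial in $k$.
\end{theorem}
\begin{pf}
Apply Theorem~\ref{thm:main} or Theorem~\ref{thm:explicit} with $\eps/2$ in place of $\eps$. The resulting matrix has $2s(H)\ge(1-\eps)n$ and $n\ge2/\eps$. Lemma~\ref{lem:flat} applies with $d=\lceil(1-\eps)n\rceil$ and gives a code of length $N=2n+1$. Since $\eps n\ge2$, we have $d\ge(1-\eps)n\ge(1/2-\eps)(2n+1)$. The constant factors lost in the length are absorbed into $C''$.
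\end{pf}

\section{Conclusions}\label{sec:concl}

We showed that parity-check matrices without redundant rows can have positive rate at every relative stopping distance below $1/2$, contrary to the conjecture of Linial and Orzech. Near $1/2$, their best rate has the same exponent as that of unrestricted linear codes. The same holds for codes whose stopping redundancy equals their redundancy.

Our lower bound falls short of the Gilbert--Varshamov rate by a factor $(\log(1/\eps))^{2+o(1)}$, and we do not know whether any such loss is necessary. In particular, our results do not decide whether $R_U(\delta)<R_L(\delta)$ at some point of the open interval $(0,1/2)$.

\appendices

\section{Proof of Lemma~\ref{lem:array}}\label{app:array}

Put $b=\lceil1/\eps\rceil$, $B=bM$, and $f=\lceil\eps B\rceil$. Then $M\le f\le B$. Independently for each position $j\in[t]$, fill that position of the $B$ tuples with a uniformly random arrangement of the multiset containing $b$ copies of each element of $[M]$.

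Fix a set $Z$ with $|Z|\le\beta M$, and fix $f$ of the tuples. The probability that their entries in position $j$ all lie in $Z$ is zero if $f>b|Z|$. Otherwise it equals
\[
\prod_{i=0}^{f-1}\frac{b|Z|-i}{B-i}\le\beta^f .
\]
By independence of the positions, all $f$ tuples lie in $Z^t$ with probability at most $\beta^{tf}$. Summing over the choices of $Z$ and of the $f$ tuples gives at most
\[
2^M\binom Bf\beta^{tf}\le2^M\Big(\frac{\eu B\beta^t}{f}\Big)^f\le2^M\Big(\frac{\eu\beta^t}{\eps}\Big)^f\le2^M4^{-f}<1 .
\]
Hence there is an outcome in which every such $Z$ contains at most $f-1<\eps B$ tuples.\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:seed}}\label{app:seed}

We use the following result of Capalbo, Reingold, Vadhan, and Wigderson.

\begin{theorem}[\cite{crvw}]
For all constants $T\ge1$ and $\theta>0$ there are constants $D_0$ and $\alpha>0$ with the following property. For every sufficiently large power of two $N$, one can construct in polynomial time a bipartite multigraph with $N$ left vertices of degree $D_0$ and at most $N/T$ right vertices, in which every left set $S$ with $|S|\le\alpha N$ has at least $(1-\theta)D_0|S|$ neighbors.
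\end{theorem}

Take $T=32$ and $\theta=1/4$, and decrease $\alpha$ if necessary so that $\alpha<1/2$. Given a large $M$, choose $N$ with $M\le N<2M$, and keep $M$ of the left vertices. Merge parallel edges, replace each right vertex by four copies, and put $D=4D_0\ge4$.

The incidence matrix of this graph has $M$ columns of weight at most $D$, and at most $M/4$ rows. A set $S$ of at most $\alpha M$ columns meets at least $3D|S|/4$ rows and contains at most $D|S|$ non-zero entries. The number of rows that resolve $S$ is therefore at least
\[
2\cdot\tfrac34D|S|-D|S|=\tfrac12D|S|\ge2|S| .
\]

Next we bound the row weights. Split the support of each row of weight $r$ into $\lceil r/(4D)\rceil$ disjoint parts of size at most $4D$, and make each part a row. The number $m$ of rows is now at most $M/4+DM/(4D)=M/2$. Column weights are unchanged. A row that resolved $S$ has a part that resolves $S$, so at least $2|S|$ rows still resolve $S$.

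It remains to obtain full rank. Let $p$ be the rank of the current matrix. By Gaussian elimination, find an invertible $p\times p$ submatrix $P$, and choose $m-p$ further columns arbitrarily. After reordering, the chosen $m$ columns form a square matrix
\[
\begin{pmatrix}P&Q\\ R&W\end{pmatrix},\qquad W=RP^{-1}Q,
\]
where the equality holds because the rank is $p$. Replace $W$ by $W+I$. The Schur complement of $P$ becomes the identity, so the modified matrix has rank $m$.

This modification changes at most one entry in each column and at most one entry in each row. For a set $S$ as above, it alters the restriction to $S$ of at most $|S|$ rows, so at least $|S|$ rows still resolve $S$. The final matrix is thus non-redundant and $(\alpha,1)$-expanding. Its dimension is $M-m\ge M/2$, and all its row and column weights are at most $w=4D+1$.\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:explicit}}\label{app:explicit}

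We use the bipartite Ramanujan graphs of Marcus, Spielman, and Srivastava, in the algorithmic form due to Cohen.

\begin{theorem}[\cite{mss,cohen}]
Fix $\Delta\ge3$. For every $M\ge2$ one can construct, in time polynomial in $M$, a $\Delta$-regular bipartite multigraph with $M$ vertices on each side whose biadjacency matrix has second largest singular value at most $2\sqrt{\Delta-1}$.
\end{theorem}

The value of $\Delta$ in the lemma is at least four. Take such a graph, identify its left side with $[M]$, and number the edges at each right vertex by $[\Delta]$.

Put $b=\lceil2/\eps\rceil$. By Lemma~\ref{lem:array}, there is a $(\beta',\eps/2)$-hitting array $A_0$ over $[\Delta]$ of width $t$ and degree $b$. Its size does not depend on $M$, and we find it by exhaustive search. For each right vertex $r$ and each tuple $(i_1,\dots,i_t)$ of $A_0$, list the tuple of left endpoints of the edges $i_1,\dots,i_t$ at $r$. This gives $B=b\Delta M$ tuples. Each edge is used $b$ times in each position, so the list is an array over $[M]$ of degree $b\Delta$.

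Let $Z\subseteq[M]$ have density $\zeta\le\beta$, and let $f_r$ be the fraction of the edges at $r$ that end in $Z$. The indicator vector of $Z$, with its mean subtracted, has squared norm $\zeta(1-\zeta)M$. The bound on the singular value therefore gives
\[
\sum_r(f_r-\zeta)^2\le\frac{4(\Delta-1)}{\Delta^2}\,\zeta(1-\zeta)M\le\frac M\Delta .
\]
Hence at most $M/(\Delta(\beta'-\beta)^2)\le\eps M/2$ right vertices have $f_r>\beta'$. These vertices account for at most $\eps B/2$ tuples.

At any other right vertex, the edges that end in $Z$ form a subset of $[\Delta]$ of size at most $\beta'\Delta$. By the choice of $A_0$, at most a fraction $\eps/2$ of the tuples at that vertex lie in $Z^t$. In total, at most $\eps B$ tuples lie in $Z^t$.\hfill$\blacksquare$

\end{document}
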